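# Poisson statistics of localization centers from one resolvent estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakano proved that the rescaled eigenvalues and localization centers of the Anderson model converge jointly to a Poisson process. We give a short proof directly from the initial-scale, Wegner and Minami estimates. It uses no decay of eigenfunctions and quotes no localization theorem. The main observation is that the sum of the column norms of one resolvent difference controls both the eigenvalues and the positions of the maxima of the eigenfunctions.

## 1. The theorem

On $\mathbb Z^d$ let
$$(H\phi)(x)=\sum_{y\sim x}\phi(y)+V(x)\phi(x),$$
where $y\sim x$ denotes nearest neighbors and the $V(x)$ are real and i.i.d. The coupling constant is absorbed into $V$.

We write $|x|=\max_i|x_i|$ and $B_r(x)=\{y:|y-x|<r\}$, and $e_x$ for the unit vector at $x$. The symbol $\|\cdot\|$ denotes the $\ell^2$ or operator norm, $\|\cdot\|_1$ the $\ell^1$ norm, and $\|\cdot\|_{\rm tr}$ the trace norm.

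For a finite set $B$, let $H_B$ be the Dirichlet restriction of $H$, and let $\partial B$ be the set of sites of $B$ with a neighbor outside $B$. For a cube $\Lambda$, let $T_\Lambda$ be the restriction with periodic boundary conditions. Put $\Lambda_L=\{1,\dots,L\}^d$ and $T_L=T_{\Lambda_L}$. The integrated density of states $N$ is the distribution function of the almost sure, nonrandom limit of the normalized eigenvalue counting measures of $T_L$.

Fix an energy $E_0$. Let $(\phi_j)$ be an orthonormal eigenbasis of $T_L$ with eigenvalues $E_j$. Let $x_j$ be a site where $|\phi_j|$ is maximal, the *localization center*. Any measurable choices are allowed. With $K=[0,1]^d$, define a point process on $\mathbb R\times K$ by
$$\xi_L=\sum_j\delta_{(L^d(E_j-E_0),\;x_j/L)}.$$

We use three hypotheses.

**(W) Wegner estimate at $E_0$.** There is $W\ge1$ such that, for all cubes $B$ and all $t>0$,
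$$\mathbb P\big(\operatorname{dist}(E_0,\sigma(H_B))\le t\big)\le W|B|t .$$

**(M) Minami estimate.** For all cubes $\Lambda$ and all intervals $J$ in a fixed neighborhood of $E_0$, the number $Z$ of eigenvalues of $T_\Lambda$ in $J$ satisfies
$$\mathbb E\,Z(Z-1)\le C_M|\Lambda|^2|J|^2 .$$

**(S) Starting estimate, at one scale and one energy.** For some integer $r_0\geq 1$ and some set $B$ with $0\in B\subset B_{r_0}(0)$,
$$\mathbb P\Big(E_0\notin\sigma(H_B)\ \text{ and }\ 2d\sum_{y\in\partial B}|(H_B-E_0)^{-1}(y,0)|<\theta_0\Big)>1-\theta_0,$$
where $\theta_0=\big(4W(256r_0)^{2d}\big)^{-1}$.

> **Theorem.** Assume (W), (M) and (S), and suppose that $N$ has a finite derivative $n(E_0)\geq0$ at $E_0$. Then, as $L\to\infty$, $\xi_L$ converges in distribution, for the vague topology, to the Poisson process on $\mathbb R\times K$ with intensity $n(E_0)\,dt\,dx$.

### This contains Nakano's theorem

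Theorem 1.2 of [N] has the same conclusion along a sequence of scales $L_{k+1}=L_k^\alpha$. It is proved under Assumptions A and B of that paper, on an open interval $I\ni E_0$. These imply our hypotheses.

- Assumption B is (M).
- Assumption A(2) bounds the mean number of eigenvalues of $H_B$ in $J\subset I$ by $C_W|B||J|$. This gives (W) with $W=\max\{1,\,2C_W,\,1/\operatorname{dist}(E_0,I^c)\}$.
- Assumption A(1) concerns a box $B$ of sufficiently large side $L_0$. With probability at least $1-L_0^{-p}$, where $p>6d$, it gives $E_0\notin\sigma(H_B)$ and $|(H_B-E_0)^{-1}(y,0)|\le e^{-\gamma L_0/2}$ on $\partial B$. For large $L_0$ this gives (S), even if only $p>2d$.

The threshold meant by "sufficiently large" does not matter. In [N], $L_0$ is large enough to give the estimate [N, (1.2)]. By that estimate, two disjoint boxes of side $L_k$ both violate the corresponding bound with probability at most $L_k^{-2p}$. By independence, one box violates it with probability at most $L_k^{-p}$. So (S) holds at the scale $L_k$ for large $k$.

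### Earlier proofs

Poisson statistics for the eigenvalues alone are due to Molchanov [Mo] in one dimension and to Minami [Mi] on $\mathbb Z^d$. Minami's comparison with independent blocks remains the standard scheme; see [FZ] for a recent use. Killip and Nakano [KN] used fractional moment bounds to treat the random measure $\sum_j\delta_{E_j}\otimes|\phi_j|^2$. Nakano [N] proved the theorem for the centers.

Germinet and Klopp [GKp] gave another proof. It is part of a theory that also covers other scalings, continuum models and level spacings, which we do not treat. Both [N] and [GKp] start from localization on an energy interval. They deduce that eigenfunctions decay away from their centers, discard centers near the block boundaries, and match eigenvalues in both directions.

### What is new

Minami compares the diagonal entries of two resolvents. We compare their whole columns, at the single spectral parameter $E_0+iL^{-d}$. The sum of the column norms dominates the trace norm, which counts eigenvalues. It also dominates the $\ell^\infty\to\ell^2$ norm, which locates the maximum of an eigenfunction. To my knowledge this route to the theorem is new. It replaces the earlier machinery as follows.

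| Task | In [N] | Here |
|---|---|---|
| Localization input | Energy-interval multiscale analysis quoted from [DK], and a periodic variant | One quadratic recursion, proved in Lemma 2 |
| Locating centers | Decay of eigenfunctions | One inequality, Lemma 1(b) |
| Matching eigenvalues | Quasimodes in both directions, clusters, two families of strip operators | One injection and Lemma 1(a) |
| Intensity | A separate Green function comparison and density of Poisson kernels | The same column estimate and an integration by parts |
| Poisson limit | Limit theorem for null arrays | A product of Laplace transforms |

The statement also improves slightly: convergence holds along all integers $L$, and the starting estimate is needed only at $E_0$.

We quote one fact about point processes [Ka, Theorem 16.16, with the continuity theorem for Laplace transforms]. Convergence in distribution to the Poisson process with intensity $m$ is equivalent to
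$$\mathbb E\,e^{-\xi_L(f)}\to\exp\Big(-\int(1-e^{-f})\,dm\Big)\qquad\text{for all }0\le f\in C_c(\mathbb R\times K).\tag{1}$$

## 2. A matrix lemma

Part (a) below is a standard Fourier argument from perturbation theory. Part (b) looks at the largest coordinate of an eigenvector, as in Gershgorin's theorem and its block version [FV].

**Lemma 1.** *Let $X,Y$ be Hermitian matrices indexed by a finite set, and put*
$$R=(X-i)^{-1}-(Y-i)^{-1},\qquad \Delta=\sum_x\|Re_x\|.$$

*(a) For $h\in C_c^\infty(\mathbb R)$ we have $\|h(X)-h(Y)\|_{\rm tr}\le C_h\Delta$, where $C_h$ depends only on $h$.*

*(b) Suppose $Y=\bigoplus_DY_D$ is block diagonal for a partition of the index set. Let $X\phi=\lambda\phi$ with $\phi\ne0$, and let $D$ contain a site where $|\phi|$ is maximal. If $2|\lambda-i|\Delta\le1$, then $Y_D$ has an eigenvalue $\mu$ with*
$$|\lambda-\mu|\le2(1+\lambda^2)\Delta .$$

*Proof.* (a) Since $R=\sum_x(Re_x)e_x^*$, we have $\|R\|_{\rm tr}\le\Delta$. Let $q(t)=(t+i)/(t-i)$. The matrices $q(X)$ and $q(Y)$ are unitary and differ by $2iR$. Telescoping gives
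$$\|q(X)^k-q(Y)^k\|_{\rm tr}\le2|k|\Delta\qquad(k\in\mathbb Z).$$
The function $h\circ q^{-1}$ vanishes near $1$, so it extends to a smooth function on the unit circle. Hence $h=\sum_kc_kq^k$ with $\sum_k|kc_k|<\infty$. Take $C_h=2\sum_k|kc_k|$.

(b) We have $\big((\lambda-i)^{-1}-(Y_D-i)^{-1}\big)\mathbf 1_D\phi=\mathbf 1_DR\phi$, and
$$\|R\phi\|\le\sum_x|\phi(x)|\,\|Re_x\|\le\Delta\max_x|\phi(x)|\le\Delta\,\|\mathbf 1_D\phi\| .$$
By the spectral theorem, $|(\lambda-i)^{-1}-(\mu-i)^{-1}|\le\Delta$ for some $\mu\in\sigma(Y_D)$. The assumption on $\Delta$ then gives $|\mu-i|\le2|\lambda-i|$. Therefore
$$|\lambda-\mu|\le\Delta\,|\lambda-i|\,|\mu-i|\le2(1+\lambda^2)\Delta.\qquad\square$$

## 3. Local approximate solutions

From now on $z=E_0+iL^{-d}$. By (W), for every cube $B$ and every $t>0$,
$$\mathbb P\big(\|(H_B-z)^{-1}\|>t\big)\le W|B|/t.\tag{2}$$

For integers $r\ge1$, we measure how well the equation $(H-z)u=e_x$ can be solved near $x$:
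$$\rho_r(x)=\min\big\{\|e_x-(H-z)u\|_1:\ \operatorname{supp}u\subset B_r(x)\big\}.$$
This is the distance to a finite-dimensional subspace, so the minimum is attained. It lies in $[0,1]$, is nonincreasing in $r$, and depends only on $V$ in $B_r(x)$. Its law does not depend on $x$. The residual $w=e_x-(H-z)u$ is supported in $\{y:|y-x|\le r\}$.

One useful trial function is $u=(H_B-z)^{-1}e_0$, extended by zero, where $0\in B$. Its residual is supported on the outer neighbors of $B$, and
$$\|w\|_1\le2d\sum_{y\in\partial B}|(H_B-z)^{-1}(y,0)|\le2d\,|B|^{1/2}\,\|(H_B-z)^{-1}\|.\tag{3}$$

The next lemma is a fixed-energy scale induction in the tradition of [FS, S]. Self-improving bounds of this kind are known [GK, C]. Working with $\rho_r$ keeps the proof short.

**Lemma 2.** *There is $c>0$ such that $\mathbb E\rho_r(0)\le2e^{-cr^{1/4}}$ for all large $L$ and all $r\ge r_0$.*

*Proof.* Let $P(r,\theta)$ be the statement $\mathbb P(\rho_r(0)>\theta)\le\theta$. As $L\to\infty$ we have $z\to E_0$. So (S), the first inequality in (3) and Fatou's lemma give $P(r_0,\theta_0)$ for all large $L$. We claim that
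$$P(r,\theta)\ \Longrightarrow\ P(16r,\theta'),\qquad\theta'=2W(16r)^{2d}\theta^2.\tag{4}$$

Call $x$ *good* if $\rho_r(x)\le\theta$, and *bad* otherwise. For $s\in\{0,12r\}$ let
$$S_s=\{x:\ s-3r\le|x|\le s+3r\}.$$
The events that $S_0$ and $S_{12r}$ contain a bad site are independent. So both occur with probability at most $(7r)^d(31r)^d\theta^2$. Let $Q=B_{12r}(0)$. By (2), $\|(H_Q-z)^{-1}\|>\theta^{-2}$ has probability at most $W(24r)^d\theta^2$. These two bounds sum to at most $\theta'$.

It therefore suffices to prove $\rho_{16r}(0)\le\theta'$ when one of the sets $S_s$ consists of good sites and $\|(H_Q-z)^{-1}\|\le\theta^{-2}$.

Let $F(x)\le1$ be the $\ell^1$ distance from $e_x$ to the subspace
$$\mathcal V=\{(H-z)u:\operatorname{supp}u\subset B_{16r}(0)\}.$$
Then $F(0)=\rho_{16r}(0)$. Distance to a subspace is a seminorm, so
$$F(x)\le\sum_y|w(y)|F(y)\qquad\text{whenever }e_x-w\in\mathcal V.\tag{5}$$
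In particular, $F(x)\le\theta\max_{|y-x|\le r}F(y)$ at every good site with $|x|\le15r$. Applying this four times, starting on the sphere $|x|=s$, gives $F\le\theta^4$ on that sphere.

If $s=0$, then $F(0)\le\min(1,\theta^4)\le\theta^2\le\theta'$. If $s=12r$, the sphere contains the outer neighbors of $Q$, so (3) and (5) give
$$F(0)\le2d\,|Q|^{1/2}\,\theta^{-2}\,\theta^4\le\theta' .$$
This proves (4).

Each application of (4) squares the quantity $2W(256r)^{2d}\theta$, which starts at $1/2$. Hence $P(16^kr_0,2^{-2^k})$ holds for every $k\ge0$. Since $\rho_r\le1$ and $\rho_r$ is nonincreasing, $\mathbb E\rho_r(0)\le2\cdot2^{-2^k}$ for $16^kr_0\le r<16^{k+1}r_0$. In this range $2^k>\frac12(r/r_0)^{1/4}$. $\square$

## 4. The column estimate

Let $\ell=\lfloor\sqrt L\rfloor$. For $M\ge L$, tile $\{1,\dots,\ell\lfloor M/\ell\rfloor\}^d\subset\Lambda_M$ by cubes $D$ of side $\ell$, called *blocks*. Let $T'_M$ be the direct sum of the independent operators $T_D$ and of the scalar $E_0+1$ at each leftover site of $\Lambda_M$.

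**Lemma 3.** *As $L\to\infty$,*
$$\varepsilon_L:=\sup_{M\ge L}\ \frac1{M^d}\sum_{x\in\Lambda_M}\mathbb E\,\big\|\big((T_M-z)^{-1}-(T'_M-z)^{-1}\big)e_x\big\|\longrightarrow0 .$$

*Proof.* Take $r=\lceil(\log L)^5\rceil$, so that $L^d\,\mathbb E\rho_r(0)\to0$ by Lemma 2. Let $L$ be so large that $\ell>2r+1$.

Let $T$ be $T_M$ or one of the $T_D$, and let $x$ be a site of its torus. Within torus distance $r$ of $x$, the model is a copy of the model on $\mathbb Z^d$. So $\rho_r(x)$ and $H_{B_r(x)}$ are defined on the torus and have their usual laws. Write
$$e_x=(T-z)u+w,\qquad\operatorname{supp}u\subset B_r(x),\qquad\|w\|\le\|w\|_1=\rho_r(x)\le1.$$
Applying $(T-z)^{-1}$ to this identity gives
$$\|(T-z)^{-1}e_x-u\|\le L^d\rho_r(x).\tag{6}$$
Restricting the same identity to $B_r(x)$ gives $\|u\|\le2\|(H_{B_r(x)}-z)^{-1}\|$. This resolvent has norm at most $L^d$, so by (2) its mean norm is at most
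$$1+\int_1^{L^d}W(2r)^d\,\frac{dt}t\le Cr^d\log L .$$
Thus $\mathbb E\|(T-z)^{-1}e_x\|\le Cr^d\log L$. At a leftover site, $\|(T'_M-z)^{-1}e_x\|\le1$. Hence every term of the sum in the lemma is at most $Cr^d\log L$, with $C$ independent of $L$ and $M$.

If the cube $\{y\in\mathbb Z^d:|y-x|\le r\}$ lies in a block $D$, the same $u$ serves for $T_M$ and for $T_D$. By (6), the term at $x$ is then at most $2L^d\,\mathbb E\rho_r(0)$. The other sites form a fraction at most $d(2r/\ell+\ell/M)\le Cr/\sqrt L$ of $\Lambda_M$. Therefore
$$\varepsilon_L\le2L^d\,\mathbb E\rho_r(0)+Cr^{d+1}L^{-1/2}\log L\to0.\qquad\square$$

## 5. Proof of the theorem

For a Hermitian matrix $A$ write $\widehat A=L^d(A-E_0)$, so that $(\widehat A-i)^{-1}=L^{-d}(A-z)^{-1}$. Let $\Delta_M$ be the quantity in Lemma 1 for $X=\widehat T_M$ and $Y=\widehat{T'_M}$. Lemma 3 says that
$$\mathbb E\Delta_M\le(M/L)^d\varepsilon_L\qquad(M\ge L).\tag{7}$$

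Fix a site $y_D$ in each block $D$ of $\Lambda_L$. Counting eigenvalues with multiplicity, define
$$\zeta_D=\sum_{\mu\in\sigma(\widehat T_D)}\delta_{(\mu,\;y_D/L)},\qquad\zeta_L=\sum_D\zeta_D .$$
Let $0\le f\in C_c(\mathbb R\times K)$ be supported in $[-a,a]\times K$. We prove (1) for $\zeta_L$, and then show that $\xi_L(f)-\zeta_L(f)\to0$ in probability.

### Step 1. The intensity

Define a measure $\nu_L$ on $\mathbb R$ by $\nu_L(h)=(L/\ell)^d\,\mathbb E\operatorname{Tr}h(\widehat T_\ell)$. Let $h\in C_c^\infty(\mathbb R)$, and let $M\ge L$ be a multiple of $\ell$, so that there are no leftover sites. By Lemma 1(a) and (7),
$$\big|(L/M)^d\,\mathbb E\operatorname{Tr}h(\widehat T_M)-\nu_L(h)\big|\le C_h\varepsilon_L .$$
Let $M\to\infty$ with $L$ fixed. By the definition of $N$ and bounded convergence, the first term tends to
$$L^d\int h\big(L^d(E-E_0)\big)\,dN(E)=-\int h'(t)\,L^d\big[N(E_0+tL^{-d})-N(E_0)\big]\,dt .$$
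Since $N$ is differentiable at $E_0$, the right side tends to $-n(E_0)\int th'(t)\,dt=n(E_0)\int h$ as $L\to\infty$. So the positive measures $\nu_L$ converge vaguely to $n(E_0)\,dt$.

The mean measure of $\zeta_L$ is the product of $\nu_L$ and $(\ell/L)^d\sum_D\delta_{y_D/L}$. The second factor converges to Lebesgue measure on $K$, by Riemann sums. Hence
$$\mathbb E\zeta_L\to n(E_0)\,dt\,dx\quad\text{vaguely}.\tag{8}$$

### Step 2. The block process is asymptotically Poisson

This is Minami's argument [Mi]. For numbers $g_i\in[0,1]$, Bonferroni's inequalities give
$$0\le\prod_i(1-g_i)-1+\sum_ig_i\le\sum_{i<j}g_ig_j .$$
Apply this to the values of $g=1-e^{-f}$ at the atoms of $\zeta_D$, and use (M). Uniformly in $D$,
$$\mathbb E\,e^{-\zeta_D(f)}=1-\mathbb E\zeta_D(g)+O\big((\ell/L)^{2d}\big).$$
Also $\mathbb E\zeta_D(g)\le(\ell/L)^d\nu_L([-a,a])=O((\ell/L)^d)$. There are at most $(L/\ell)^d$ blocks, and they are independent. So by (8),
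$$\log\mathbb E\,e^{-\zeta_L(f)}=-\mathbb E\zeta_L(g)+O\big((\ell/L)^d\big)\longrightarrow-n(E_0)\int(1-e^{-f})\,dt\,dx.\tag{9}$$

### Step 3. A one-sided comparison

Put $\lambda_j=L^d(E_j-E_0)$ and fix $\kappa\in(0,1)$. Consider the event that

- $\Delta_L\le\sqrt{\varepsilon_L}$, and
- the $\lambda_j$ in $[-a,a]$, listed with multiplicity, are more than $\kappa$ apart.

The first condition fails with probability at most $\sqrt{\varepsilon_L}$, by (7). For the second we argue as in [KM]. If it fails, one of the $O(1/\kappa)$ intervals $[k\kappa,(k+2)\kappa]$, $k\in\mathbb Z$, that meet $[-a,a]$ contains two of the $\lambda_j$. By (M), for large $L$ this has probability at most $C\kappa$, where $C$ depends only on $a$ and $C_M$.

On this event, for large $L$, apply Lemma 1(b) to each $\lambda_j\in[-a,a]$. It gives an eigenvalue $\mu_j$ of the summand of $\widehat{T'_L}$ containing $x_j$, with
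$$|\lambda_j-\mu_j|\le2(1+a^2)\sqrt{\varepsilon_L}<\kappa/2 .$$
The site $x_j$ is not a leftover site, since then $\mu_j$ would equal $L^d$. So it lies in a block $D$, and $|x_j-y_D|\le\ell$. The $\mu_j$ are distinct, because the $\lambda_j$ are more than $\kappa$ apart.

Thus the atoms of $\xi_L$ in $[-a,a]\times K$, of which there are at most $1+2a/\kappa$, lie within $O(\sqrt{\varepsilon_L}+\ell/L)$ of distinct atoms of $\zeta_L$. Since $f$ is nonnegative and uniformly continuous, $\xi_L(f)\le\zeta_L(f)+o(1)$ uniformly on the event. Letting $L\to\infty$ and then $\kappa\to0$, we obtain
$$\big(\xi_L(f)-\zeta_L(f)\big)_+\to0\ \text{ in probability, for every }0\le f\in C_c(\mathbb R\times K).\tag{10}$$

### Step 4. The other side

Choose $h\in C_c^\infty(\mathbb R)$ with $h(t)\ge f(t,x)$ for all $(t,x)$, and regard $h$ as a function on $\mathbb R\times K$. For large $L$ we have $h(L^d)=0$, so the leftover sites do not contribute to $\operatorname{Tr}h(\widehat{T'_L})$. Lemma 1(a) then gives $|\xi_L(h)-\zeta_L(h)|\le C_h\Delta_L$. Hence
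$$\zeta_L(f)-\xi_L(f)\le C_h\Delta_L+\big(\xi_L(h-f)-\zeta_L(h-f)\big)_+ .$$
The right side tends to $0$ in probability, by (7) and by (10) applied to $h-f\ge0$.

Together with (10), this shows that $\xi_L(f)-\zeta_L(f)\to0$ in probability. Both variables are nonnegative, so $\mathbb E\,e^{-\xi_L(f)}-\mathbb E\,e^{-\zeta_L(f)}\to0$. Now (9) gives (1) with $m=n(E_0)\,dt\,dx$, and the theorem is proved. $\blacksquare$

## 6. Two variants

**Centers of mass.** It is remarked in [N] that $x_j$ may be replaced by $\sum_xx\,|\phi_j(x)|^2$. This also follows from Lemma 1.

Work on the event of Step 3, with $a+1$ in place of $a$, and let $|\lambda_j|\le a$. Fix a smooth function supported in $(-\kappa,\kappa)$ and equal to $1$ on $[-\kappa/2,\kappa/2]$, and let $h$ be its translate by $\lambda_j$. The $C^3$ norm of $h\circ q^{-1}$, and hence $C_h$, is bounded in terms of $a$ and $\kappa$.

The matrix $h(\widehat T_L)$ is the projection onto $\phi_j$. The matrix $h(\widehat{T'_L})$ fixes a unit eigenvector $\psi$ for $\mu_j$, supported in the block $D\ni x_j$. By Lemma 1(a),
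$$\|\mathbf 1_D\phi_j\|^2\ge|\langle\phi_j,\psi\rangle|^2\ge1-C_h\Delta_L .$$
So the two notions of center differ by at most $\ell+C_h\Delta_LL=o(L)$, and the limit process is the same.

**Random hopping.** Suppose the $d$ bonds leaving $x$ in the positive directions carry complex amplitudes $t_1(x),\dots,t_d(x)$ of modulus at most $1$, with the conjugate amplitudes in the reverse directions. Suppose the vectors $(V(x),t_1(x),\dots,t_d(x))$ are i.i.d. Then $\rho_r(x)$ depends only on the variables in $\{y:|y-x|\le r\}$, so the two events in Lemma 2 remain independent. Nothing else in the proof changes, and the theorem holds for these operators under (W), (M) and (S).

## References

[C] V. Chulaevsky, *From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs*, arXiv:1205.5763.

[DK] H. von Dreifus and A. Klein, *A new proof of localization in the Anderson tight binding model*, Comm. Math. Phys. 124 (1989), 285–299.

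[FS] J. Fröhlich and T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Comm. Math. Phys. 88 (1983), 151–184.

[FV] D. G. Feingold and R. S. Varga, *Block diagonally dominant matrices and generalizations of the Gerschgorin circle theorem*, Pacific J. Math. 12 (1962), 1241–1250.

[FZ] J. Fan and G. Zou, *Poisson statistics of one-dimensional random band matrices*, arXiv:2609.23389.

[GK] F. Germinet and A. Klein, *Bootstrap multiscale analysis and localization in random media*, Comm. Math. Phys. 222 (2001), 415–448.

[GKp] F. Germinet and F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014), 1967–2031.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[KM] A. Klein and S. Molchanov, *Simplicity of eigenvalues in the Anderson model*, J. Stat. Phys. 122 (2006), 95–99.

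[KN] R. Killip and F. Nakano, *Eigenfunction statistics in the localized Anderson model*, Ann. Henri Poincaré 8 (2007), 27–36.

[Mi] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996), 709–725.

[Mo] S. A. Molchanov, *The local structure of the spectrum of the one-dimensional Schrödinger operator*, Comm. Math. Phys. 78 (1981), 429–446.

[N] F. Nakano, *Distribution of localization centers in some discrete random systems*, Rev. Math. Phys. 19 (2007), 941–965; arXiv:math-ph/0701042. Numbering refers to the arXiv version.

[S] T. Spencer, *Localization for random and quasiperiodic potentials*, J. Stat. Phys. 51 (1988), 1009–1019.
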